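\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\GaSp}{\Gamma Sp}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof that Block-Transitive\\ Subspace Designs are Trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
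A $t$-$(d,k,\lambda)_q$ design is a set of $k$-dimensional subspaces of
$\F_q^d$, called blocks, that covers every $t$-dimensional subspace exactly
$\lambda$ times. Hawtin and Lansdown proved that a block-transitive design with
$t\geq 2$ consists of all the $k$-dimensional subspaces. We replace their case
analysis by a short argument based on the action on points. Hering's theorem,
one primitive prime divisor and an elementary inequality leave two parameter
sets. As in the original proof, these two are excluded by computer searches,
whose published outcomes we quote.
\end{abstract}

\section{Introduction and preliminaries}

Subspace designs arise from classical block designs when sets are replaced by
vector spaces over $\F_q$ and cardinality is replaced by dimension. The notion
goes back to Cameron \cite{cameron}, and Thomas \cite{thomas} found the first
non-trivial examples with $t\geq 2$. Many examples have since been constructed
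by prescribing a group that is transitive on points, usually the normaliser of
a Singer cycle (see \cite{beovw,mmy}).

Transitivity on blocks is a different matter. Although classical
block-transitive designs are plentiful (see \cite{cp}), Hawtin and Lansdown
showed that they have no non-trivial $q$-analogues.

\begin{theorem}[\cite{hl}]\label{main}
Let $q$ be a prime power and let $2\leq t<k<d$. Then every block-transitive
$t$-$(d,k,\lambda)_q$ design is trivial.
\end{theorem}

The proof in \cite{hl}, which is the only one we know of, shows that the order
of the automorphism group is divisible by the primitive parts of $q^d-1$ and
$q^{d-1}-1$. It then works through the six families of groups, and the
accompanying tables, in a theorem of Bamberg and Penttila \cite{bp}. The spaces
$\F_2^6$ and $\F_2^7$ require four further lemmas and tables of maximal
subgroups. We prove the following reduction without any of this analysis, and
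without a computer.

\begin{theorem}\label{reduction}
Let $\D$ be a non-trivial block-transitive $t$-$(d,k,\lambda)_q$ design with
$2\leq t<k<d$. Then $\D$ or its dual is a $2$-$(7,3,1)_3$ or a
$2$-$(11,5,5)_2$ design whose blocks form one orbit of $\GaL_1(q^d)$.
\end{theorem}

The saving comes from showing first that the group is transitive on non-zero
vectors. Hering's theorem then leaves only one-dimensional, linear and
symplectic groups, and a single prime deals with all three. As in \cite{hl}, we
allow dualities as automorphisms when $d=2k$. A variance calculation handles
these unless $q$ is an odd square, where we also use the orbit lengths in
Liebeck's classification of affine rank $3$ groups.

Two features of the original proof remain. First, the theorems of Hering and
Liebeck depend, as \cite{bp} does, on the classification of finite simple
groups. Second, passing from Theorem~\ref{reduction} to Theorem~\ref{main}
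requires two finite searches. The search for the $2$-$(11,5,5)_2$ design is due
to Hawtin and Lansdown themselves, and we have not found an argument to replace
it. In this one respect our proof of Theorem~\ref{main} is not independent of
theirs. No other result of \cite{hl} is used.

The idea of using a primitive divisor of $q^{d-1}-1$ is taken from \cite{hl}.
The passage from blocks to points is Block's lemma \cite{block}, the usual
first step for classical designs. Subspace designs with a group transitive on
non-zero vectors were studied earlier by Miyakawa, Munemasa and Yoshiara
\cite{mmy}.

Sections~\ref{designs} and~\ref{groups} collect what we need about designs and
groups. Section~\ref{special} treats the one-dimensional semilinear groups, and
Section~\ref{results} contains the proofs of the two theorems.

\subsection{Subspace designs}\label{designs}

Let $V=\F_q^d$ and write $[m]=(q^m-1)/(q-1)$. A \emph{point} is a
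$1$-dimensional subspace, so an $m$-dimensional subspace has $[m]$ points.
Recall that $\gcd([i],[j])=[\gcd(i,j)]$.

\begin{definition}
A \emph{$t$-$(d,k,\lambda)_q$ design} $\D=(V,\B)$ consists of a set $\B$ of
$k$-dimensional subspaces of $V$, the \emph{blocks}, such that exactly
$\lambda\geq 1$ blocks contain any given $t$-dimensional subspace. It is
\emph{trivial} if every $k$-dimensional subspace is a block. The group
$\Aut(\D)$ consists of the automorphisms of the Grassmann graph $J_q(d,k)$ that
preserve $\B$, and $\D$ is \emph{block-transitive} if $\B$ is a single orbit of
$\Aut(\D)$.
\end{definition}

For $2\leq k\leq d-2$, the automorphism group of $J_q(d,k)$ is $\PGaL_d(q)$ if
$d\neq 2k$, and contains $\PGaL_d(q)$ with index $2$ if $d=2k$
\cite[Theorem~9.3.1]{bcn}.

By double counting, a $t$-design with $t\geq 2$ is also a $2$-design, so from
now on we take $t=2$. Let $b=|\B|$, and let $\rho$ be the number of blocks on a
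point. The usual counts give
\begin{equation}\label{count}
 \rho[k-1]=\lambda[d-1],\qquad b[k]=\rho[d],\qquad
 b[k][k-1]=\lambda[d][d-1].
\end{equation}
In particular, $\rho>\lambda$. The \emph{dual} of $\D$ is obtained by replacing
each block by its annihilator in $V^*$. The next lemma is standard (see
\cite{suzuki}).

\begin{lemma}\label{dual}
If $\D$ is a non-trivial block-transitive $2$-$(d,k,\lambda)_q$ design with
$2<k<d$, then $k\leq d-3$, and the dual of $\D$ is a non-trivial
block-transitive $2$-design.
\end{lemma}

\begin{proof}
If $k=d-1$, then Fisher's inequality $b\geq[d]$ makes $\D$ trivial. So
$k\leq d-2$. Let $C$ be a subspace of codimension $2$. A block $B$ has $c_B$
points in $C$, where $c_B\in\{[k],[k-1],[k-2]\}$. The three sums
\[
 \sum_B 1=b,\qquad \sum_B c_B=\rho[d-2],\qquad
 \sum_B c_B(c_B-1)=\lambda[d-2]([d-2]-1)
\]
determine how often each of the three values occurs. Hence the number of blocks
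inside $C$ does not depend on $C$, and it is positive. If $k=d-2$, this makes
$\D$ trivial. Otherwise it says that the dual is a $2$-design. Taking
annihilators is an isomorphism from $J_q(d,k)$ to $J_q(d,d-k)$, so the dual is
non-trivial and block-transitive.
\end{proof}

We may therefore fix the following notation for the rest of the paper. The
design $\D=(V,\B)$ is a block-transitive $2$-$(d,k,\lambda)_q$ design with
$3\leq k\leq d/2$. We write $q=p^f$ with $p$ prime, and $n=df$. Since
$d\geq 6$,
\begin{equation}\label{range}
 n/2<n-f<n.
\end{equation}
Let $G$ be the stabiliser of $\B$ in $\GaL_d(q)$, regarded as a subgroup of
$\GL_n(p)$. It contains the group $Z\cong\F_q^*$ of scalars, and $G/Z$ has index
at most $2$ in $\Aut(\D)$. Thus either $G$ is transitive on $\B$, or $d=2k$ and
$G$ has two orbits on $\B$, each of length $b/2$.

\subsection{Primitive divisors and linear groups}\label{groups}

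Zsigmondy's theorem \cite{zsigmondy} says that if $m\geq 3$ and
$(p,m)\neq(2,6)$, then there is a prime modulo which $p$ has order $m$.

\begin{lemma}\label{prime}
If $(q,d)\neq(2,7)$, then $|G|$ has a prime divisor $r$ modulo which $p$ has
order $n-f$. In particular, $r>n/2$.
\end{lemma}

\begin{proof}
The number $n-f=f(d-1)$ is at least $5$, and equals $6$ only when $f=1$ and
$d=7$. So there is a prime $r$ modulo which $p$ has order $n-f$, and $r>n-f$.
This prime divides $[d-1]$ but not $[k][k-1]$, so it divides $b$ by
\eqref{count}. Finally, $r$ is odd and $b$ divides $2|G|$.
\end{proof}

We use Hering's classification of transitive linear groups only in dimension at
least $6$, where just one of its sporadic cases occurs.

\begin{theorem}[Hering {\cite{hering}; see \cite[Appendix~1]{liebeck}}]
\label{hering}
Let $n\geq 6$, and let $H\leq\GL_n(p)$ be transitive on non-zero vectors. Then
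$H\leq\GaL_a(Q)$ for some $Q=p^e$ with $ae=n$, and either $a=1$ or $H$ has a
normal subgroup $S$ of one of the following types.
\begin{itemize}
 \item[] \textbf{Linear:} $S=\SL_a(Q)$ with $a\geq 2$.
 \item[] \textbf{Symplectic:} $S=\Sp_a(Q)$ with $a$ even; or $S=G_2(Q)'$ with
 $a=6$ and $p=2$; or $S=\SL_2(13)$ with $a=6$ and $Q=3$.
\end{itemize}
\end{theorem}

We need some standard properties of these groups. In every case $S$ is perfect,
and the only $\F_p$-linear maps commuting with $S$ are the scalars from $\F_Q$.
In the symplectic cases $S$ preserves a non-degenerate alternating form over
$\F_Q$, unique up to a scalar. Hence $H$ lies in the group $\GaSp_a(Q)$, whose
order is
\begin{equation}\label{sporder}
 e(Q-1)Q^{a^2/4}(Q^2-1)(Q^4-1)\cdots(Q^a-1).
\end{equation}

The next result is needed only when $\Aut(\D)$ contains a duality and $q$ is an
odd square.

\begin{theorem}[Liebeck \cite{liebeck}]\label{rankthree}
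Let $p$ be odd, let $n\geq 12$, and let $H\leq\GL_n(p)$ have exactly two orbits
on non-zero vectors. Then $H\leq\GaL_1(p^n)$, or one orbit has length divisible
by $p$, or one orbit is more than twice as long as the other.
\end{theorem}

This is read from the main theorem of \cite{liebeck} and its tables of
subdegrees (reproduced in \cite[Section~2.3]{gmz}) as follows. Class (A1) is the
case $H\leq\GaL_1(p^n)$. In class (A2) the lengths are $2(p^{n/2}-1)$ and
$(p^{n/2}-1)^2$. In classes (A3)--(A11) one length is divisible by $p$. In the
finite classes (B) and (C), the only entry with $p$ odd and $n\geq 12$ has
lengths $65520$ and $465920$. Liebeck assumes that $H$ is irreducible. If it is
not, then the vectors outside a proper non-zero invariant subspace form an orbit
of length divisible by $p$.

\section{Special cases}\label{special}

The two parameter sets in Theorem~\ref{reduction} both come from
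one-dimensional semilinear groups.

\begin{lemma}\label{onedim}
If $G\leq\GaL_1(p^n)$, then $(q,d,k,\lambda)$ is $(3,7,3,1)$ or $(2,11,5,5)$,
and $\B$ is an orbit of $G=\GaL_1(q^d)$.
\end{lemma}

\begin{proof}
We first show that $n$ is prime. This is clear if $(q,d)=(2,7)$. Otherwise the
prime $r$ of Lemma~\ref{prime} divides $n(p^n-1)$. By \eqref{range} it does not
divide $p^n-1$, so it divides $n$. As $r>n/2$, we get $r=n$.

Thus $f=1$ and $d=2h+1$ is prime, with $3\leq k\leq h$. Since $d$ is odd, $\B$
is an orbit of $G/Z$, and so $b$ divides $d[d]$. By \eqref{count},
\begin{equation}\label{divides}
 \lambda[2h]\ \text{ divides }\ d[k][k-1].
\end{equation}
It follows that $[2h]$ divides $d[i][j]$, where $i=\gcd(k,2h)$ and
$j=\gcd(k-1,2h)$.

We claim that $[i][j]\leq(q+1)[h]$. As $i,j\leq h$, this is clear if one of
$i,j$ is at most $2$. Otherwise, since $i$ and $j$ are coprime divisors of
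$2h$, we have $(i-2)(j-2)\geq 2$ and $ij\leq 2h$. Then $i+j\leq h+1$, and
\[
 [i][j]\leq[i+j]\leq[h+1]\leq(q+1)[h].
\]
This proves the claim. Since $[2h]=(q^h+1)[h]$, we obtain
\[
 \frac{q^h+1}{(q+1)(2h+1)}\leq 1.
\]
For $q\geq 2$ and $h\geq 3$ the left side increases with both $q$ and $h$, and
it exceeds $1$ at $(q,h)=(2,6)$, $(3,4)$ and $(4,3)$. As $d$ is prime, three
cases remain.
\begin{itemize}
 \item If $(q,d)=(2,7)$, then $k=3$, and \eqref{divides} says that $63\lambda$
 divides $147$. This is impossible.
 \item If $(q,d)=(3,7)$, then $k=3$, and $364\lambda$ divides $364$. So
 $\lambda=1$.
 \item If $(q,d)=(2,11)$, then $31$ divides $[k][k-1]$, so $k=5$. Now
 \eqref{divides} says that $\lambda$ divides $5$. Since $\rho=341\lambda/5$ is
 an integer, $\lambda=5$.
\end{itemize}
In the last two cases \eqref{count} gives $b=d[d]$, so $G=\GaL_1(q^d)$.
\end{proof}

Both remaining cases have been settled by exhaustive search. We quote the
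outcomes, which play no part in the proof of Theorem~\ref{reduction}.

\begin{theorem}\label{searches}
\leavevmode
\begin{enumerate}
 \item[(a)] No $2$-$(7,3,1)_3$ design is invariant under a Singer cycle of
 $\GL_7(3)$ \textup{(\cite[Theorem~2(3)]{mmy}; see also \cite{beovw})}.
 \item[(b)] No orbit of $\GaL_1(2^{11})$ on $5$-dimensional subspaces is a
 $2$-$(11,5,5)_2$ design \textup{(\cite[proof of Lemma~2.5]{hl})}.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) can be checked without the classification of orbits carried out in
\cite{hl}, by using quotients up to conjugacy as in \cite{beovw}. Identify $V$
with $\F_2(\alpha)$, where $\alpha$ is a root of the primitive polynomial
$X^{11}+X^2+1$. A design as in (b) has a block $U$ containing $1$ and $\alpha$,
and there are only $788035$ candidates for $U$. The group acts regularly on the
blocks. So, for $z\notin\F_2$, the blocks containing $1$ and $z$ correspond
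bijectively to the pairs $(u,w)$ of non-zero elements of $U$ with $u/w$
conjugate to $z$. Hence the $930$ quotients of distinct non-zero elements of $U$
must fall five into each of the $186$ conjugacy classes of
$\F_{2^{11}}\setminus\F_2$. The following Python program decides whether such a
subspace $U$ exists.
{\small
\begin{verbatim}
from collections import Counter
log, x = {}, 1
for i in range(2047):
    log[x] = i
    x = 2*x if x < 1024 else (2*x) ^ 2053
cls = [min((i << j) % 2047 for j in range(11)) for i in range(2047)]
def search(U, start):
    c = Counter(cls[(log[u] - log[w]) % 2047]
                for u in U[1:] for w in U[1:] if u != w)
    if max(c.values()) > 5: return False
    return len(U) == 32 or any(
        search(U + [w ^ u for u in U], w + 1)
        for w in range(start, 2048) if all((w ^ u) >= w for u in U))
print(search([0, 1, 2, 3], 4))
\end{verbatim}
}
\noindent
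Each candidate is built by repeatedly adjoining its least element not yet
spanned, so (b) is equivalent to the output \texttt{False}. We have not run this
program. It is offered as a means of checking (b), for which our authority is
\cite{hl}.
\end{remark}

\section{Main results}\label{results}

We first show that Theorem~\ref{hering} applies to $G$. The opening paragraph of
the proof is Block's lemma \cite{block}. The rest is needed only because
dualities are allowed.

\begin{lemma}\label{transitive}
The group $G$ is transitive on the non-zero vectors of $V$.
\end{lemma}

\begin{proof}
Since $Z\leq G$, it suffices to prove transitivity on points. Let $\varphi$ be a
real function on the points with sum zero. For a block $B$, put
$\hat\varphi(B)=\sum_{P\leq B}\varphi(P)$. Expanding the sums gives
\begin{equation}\label{moments}
 \sum_B\hat\varphi(B)=0,\qquad
 \sum_B\hat\varphi(B)^2=(\rho-\lambda)\sum_P\varphi(P)^2.
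\end{equation}
So $\varphi\mapsto\hat\varphi$ is an injective linear map between spaces of
functions with sum zero, and it preserves $G$-invariance. Therefore $G$ has no
more orbits on points than on blocks.

Suppose that $G$ is intransitive on points. Then $d=2k$, there are two block
orbits of length $b/2$, and there are two point orbits $X$ and $Y$. Let the
blocks in the two orbits contain $m_1$ and $m_2$ points of $X$, respectively.
Put $x=m_1+m_2$ and $y=2[k]-x$. We apply \eqref{moments} to
$\varphi=1_X-|X|/[d]$, noting that $[d]=(q^k+1)[k]$. The first equation gives
\begin{equation}\label{lengths}
 |X|=\tfrac12(q^k+1)x,\qquad |Y|=\tfrac12(q^k+1)y.
\end{equation}
Hence $\hat\varphi$ takes the values $\pm(m_1-m_2)/2$, and the second equation
reads
\[
 \frac{(m_1-m_2)^2}{4}=\frac{\rho-\lambda}{b}\cdot\frac{|X||Y|}{[d]}.
\]
By \eqref{count} we have
$(\rho-\lambda)/b=q^{k-1}[k]/\big((q^k+1)[2k-1]\big)$, so this simplifies to
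\[
 [2k-1](m_1-m_2)^2=q^{k-1}xy.
\]
Thus $[2k-1]$ divides $xy$. On the other hand,
\[
 0<xy\leq[k]^2<2q^{k-1}[k]<2[2k-1],
\]
and so $xy=[2k-1]$. In particular, $x$ and $y$ are odd and coprime to $p$. By
\eqref{lengths}, $q$ is odd. Moreover,
\[
 (x-[k])^2=[k]^2-xy=[k]^2-[2k-1]=q[k-1]^2.
\]
Hence $q=s^2$ for an integer $s\geq 3$, and $x,y$ are the numbers
$[k]\pm s[k-1]$. Since $[k]>q[k-1]\geq 3s[k-1]$, each of $x,y$ is less than
twice the other.

We now know that $p$ is odd and $n\geq 12$. The two orbits of $G$ on non-zero
vectors have lengths $(q-1)|X|$ and $(q-1)|Y|$. These are coprime to $p$, and
each is less than twice the other. Theorem~\ref{rankthree} gives
$G\leq\GaL_1(p^n)$, which contradicts Lemma~\ref{onedim} because $d$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
By Lemma~\ref{dual} we may adopt the notation of Section~\ref{designs}. By
Lemma~\ref{transitive} we may apply Theorem~\ref{hering} with $H=G$. If $a=1$,
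then Lemma~\ref{onedim} gives the conclusion. So suppose that $a\geq 2$. We show
that $S=\SL_d(q)$. This group is transitive on $k$-dimensional subspaces, so
$\D$ is then trivial, a contradiction.

If $(q,d)=(2,7)$, then $a=7$ and $Q=2$. As $a$ is odd, $S=\SL_7(2)$.

Otherwise, let $r$ be the prime of Lemma~\ref{prime}. The group $S$ is perfect
and $\GaL_d(q)/\GL_d(q)$ is cyclic, so $S$ commutes with the scalars from
$\F_q$. These are therefore among the scalars from $\F_Q$, and $f\leq e$.

Since $r>n/2\geq e$ and $r$ divides $|\GaL_a(Q)|$, the prime $r$ divides
$Q^i-1$ for some $i$ with $1\leq i\leq a$. In the symplectic cases we may take
$i$ even, by \eqref{sporder}. Now $n-f$ divides $ei$, and $ei\leq n$, so
$ei=n-f$ by \eqref{range}. In other words,
\[
 e(a-i)=f.
\]
As $f\leq e$, this forces $e=f$ and $a-i=1$. The second equality excludes the
symplectic cases, where $a$ and $i$ are both even. The first shows that the two
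fields of scalars coincide and that $a=d$. Hence $S=\SL_d(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{reduction}, a non-trivial block-transitive design would yield
one of the two designs excluded by Theorem~\ref{searches}.
\end{proof}

\end{document}
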